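\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\setlist[enumerate]{label={\rm(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sign}{sign}

\title{A short explicit counterexample to Lang's Flat Chain Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tak\'a\v{c} proved that Lang's Flat Chain Conjecture for metric $k$-currents in $\R^d$ is true exactly when $k=0$ or $k=d=1$. We give a short elementary proof of this theorem. The counterexample is an explicit series $\sum_n u_n/n$ of smooth functions which oscillate on thin strips. It is a metric current by Bessel's inequality on lines, and it is not flat because the harmonic series diverges. The same two estimates give the non-regularity of the prescribed Jacobian equation.
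\end{abstract}

\section{Introduction}

The aim of this paper is to give a simple proof of Tak\'a\v{c}'s resolution \cite{T} of Lang's Flat Chain Conjecture \cite[p.~716]{L}. The conjecture predicts that compactly supported metric currents in $\R^d$, of finite mass or not, are flat chains in the sense of Federer and Fleming. The argument in \cite{T} produces a counterexample indirectly. We write one down and verify its properties using integration by parts and orthogonality in $L^2(0,1)$.

\subsection{Metric currents and the Flat Chain Conjecture}

Let $\Lip(\R^d)$ be the space of real Lipschitz functions and $\Lip_c(\R^d)$ the subspace of those with compact support. A \emph{metric $k$-current} in $\R^d$ is a multilinear functional $T$ on $\Lip_c(\R^d)\times\Lip(\R^d)^k$ with two properties.
\begin{enumerate}
\item \emph{Locality:} $T(f,\pi^1,\dots,\pi^k)=0$ if some $\pi^j$ is constant near $\spt f$.
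\item \emph{Joint continuity:} $T(f_i,\pi_i^1,\dots,\pi_i^k)\to T(f,\pi^1,\dots,\pi^k)$ if all arguments converge pointwise, their Lipschitz constants stay bounded, and the $f_i$ are supported in one compact set.
\end{enumerate}
We abbreviate $\pi=(\pi^1,\dots,\pi^k)$. The support $\spt T$ is the smallest closed set such that $T(f,\pi)=0$ for all $f$ vanishing on it. Flat chains are recalled in Section~\ref{S:prel}. The main theorem of \cite{T} is the following.

\begin{theorem}\label{T:main}
Let $d\ge1$ and $0\le k\le d$. If $k=0$ or $k=d=1$, then all compactly supported metric $k$-currents in $\R^d$ are flat chains. In every other case there is a compactly supported metric $k$-current in $\R^d$ which has infinite flat norm, and so is not a flat chain.
\end{theorem}

\subsection{The prescribed Jacobian equation}

Let $Q=[0,1]^d$. For a bounded Lipschitz function $f$ and a Lipschitz map $\pi$ into $\R^d$, put
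\[
s(f,\pi)=\max\{\|f\|_\infty,\Lip(f)\}\prod_{j=1}^d\Lip(\pi^j).
\]
Let $A_M\subset L^\infty(Q)$ consist of the sums $\sum_i f_i\det\D\pi_i$, with $f_i,\pi_i$ defined on $Q$ and $\sum_i s(f_i,\pi_i)\le M$. In \cite{T}, Theorem~\ref{T:main} is derived from the smallness of these sets. We do not need that route, but our estimates recover the smallness as well.

\begin{theorem}\label{T:jac}
Let $d\ge2$.
\begin{enumerate}
\item There are $v_N\in L^1(Q)$ with $\|v_N\|_1=1$ and $\sup_{s(f,\pi)\le1}\bigl|\int_Q v_Nf\det\D\pi\bigr|\to0$.
\item For every $M$, the set $A_M$ meets the closed unit ball of $L^\infty(Q)$ in a weak$^*$ nowhere dense subset of that ball.
\item For every $\varepsilon>0$, some continuous $\rho\colon Q\to[1-\varepsilon,1+\varepsilon]$ lies in no $A_M$.
\end{enumerate}
\end{theorem}

Part (i) is called \emph{strong Lipschitz non-regularity} in \cite{T}, and (ii) is proved in \cite[Section~5]{T}. Part (iii) contains the theorem of Burago and Kleiner \cite{BK} and McMullen \cite{McM} on densities that are not Jacobians of biLipschitz maps.

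\subsection{The method and earlier work}

We construct functions $u_n$ of unit $L^1$ norm which oscillate at a scale $r_n$ on a union of thin horizontal strips. They annihilate the Jacobian of every map that is piecewise affine at that scale in the horizontal variable. Hence $\int u_n\det\D\pi$ is controlled by the error made in interpolating $\pi$ along horizontal lines. On any one line these errors, divided by $r_n$, are square-summable. Later strips are spread evenly through earlier ones, so the first $N$ errors can all be measured on the same lines. Thus $\sum_n|\int u_n\det\D\pi|^2$ is bounded, and $\sum_n u_n/n$ converges as a metric current. The $u_n$ have almost disjoint supports, so the sum has infinite mass.

Oscillation on nested thin rectangles is an idea of Burago and Kleiner \cite{BK}; see also \cite{McM}. Their argument rests on a dichotomy between near-translation and increased stretching, refined by Dymond, Kalu\v{z}a and Kopeck\'a \cite{DKK}. Tak\'a\v{c} imports this dichotomy, extends it to $\ell^2$-valued maps to handle infinite sums of Jacobians, and reaches a current through a space of potential forms, Hahn--Banach separation and the open mapping theorem. Here a single estimate for one Jacobian, Proposition~\ref{P:bessel}, replaces all of these steps. We keep from \cite[Section~5]{T} the comparison of Jacobians by Stokes' theorem and the freezing of the coefficient $f$ on small cubes.

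The one-dimensional estimate in Lemma~\ref{L:lines} is classical. It is the martingale case of the square function estimates of Dorronsoro \cite{D} and Jones \cite{J}. Sums of oscillations with increasingly concentrated weights also appear in the Riesz product approach of Kazaniecki and Wojciechowski \cite{KW} to Ornstein's non-inequality \cite{O}.

The finite mass version of the conjecture, posed by Ambrosio and Kirchheim \cite{AK}, holds for $k=1$ \cite{S} and for $k=d$ \cite{DR}. Alberti, Bellettini, Marchese and Tak\'a\v{c} \cite{ABMT} recently disproved it for $2\le k<d$. In that range their result is stronger than Theorem~\ref{T:main}, and its proof is much longer. They too use amplitudes that are square-summable but not summable, and they obtain continuity from orthogonality and uniform convergence over Lipschitz tests. Our example shares this general scheme. Among other recent results, Bouafia and De Pauw \cite{BDP} characterise flat chains as the nuclear metric currents, and Suragan \cite{Su} finds a continuous function which is not the Jacobian of a single $W^{1,d}$ map.

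\subsection{Structure of the paper}

Section~\ref{S:prel} fixes notation. Section~\ref{S:strips} contains the construction and the two estimates. Theorem~\ref{T:main} is proved in Section~\ref{S:all}, and Theorem~\ref{T:jac} in Section~\ref{S:jac}.

\section{Preliminaries}\label{S:prel}

\subsection{Classical and metric currents}

A classical $k$-current is a continuous linear functional $T$ on smooth compactly supported $k$-forms. For a compact set $K\subset\R^d$, its \emph{flat norm} is
\[
\|T\|_{\F_k(K)}=\sup\{|T(\omega)| : |\omega|\le1\text{ and }|\diff\omega|\le1\text{ on }K\}.
\]
We call $T$ a \emph{flat chain} if, for some $K$, it is a limit in this norm of normal currents supported in $K$ \cite[4.1.12]{F}. A flat chain has finite flat norm for that $K$. A current given by a smooth compactly supported $k$-vector field is normal.

By \cite[Theorem~5.5]{L}, a metric $k$-current $T$ determines a unique classical current, again written $T$, with
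\begin{equation}\label{E:comparison}
T(f\,\diff g^1\wedge\dots\wedge\diff g^k)=T(f,g^1,\dots,g^k)
\end{equation}
for $f\in C_c^\infty(\R^d)$ and smooth Lipschitz $g^j$. Theorem~\ref{T:main} refers to this classical current. We quote no other result about metric currents.

\subsection{Determinants of Lipschitz maps}

Integrals with no indicated measure are Lebesgue integrals, and $|E|$ is the Lebesgue measure of $E$. The next lemma is standard; compare \cite[Proposition~5.1]{AK} and \cite[Lemma~5.1]{T}.

\begin{lemma}\label{L:stokes}
If $v\in\Lip_c(\R^d)$ and $\pi,\kappa\colon\R^d\to\R^d$ have $L$-Lipschitz components, then
\[
\Bigl|\int v\,(\det\D\pi-\det\D\kappa)\Bigr|\le dL^{d-1}\int|\D v|\,|\pi-\kappa|.
\]
\end{lemma}

\begin{proof}
By mollification and dominated convergence we may assume that all functions are smooth. Replace the components of $\pi$ by those of $\kappa$ one at a time. This writes the difference of the determinants as a sum of $d$ terms $\pm\diff(\pi^j-\kappa^j)\wedge\alpha_j$, where $\alpha_j$ is a product of $d-1$ differentials of $L$-Lipschitz functions. Since $\diff\alpha_j=0$, Stokes' theorem gives
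\[
\int v\,\diff(\pi^j-\kappa^j)\wedge\alpha_j=-\int(\pi^j-\kappa^j)\,\diff v\wedge\alpha_j.
\]
Finally, $|\diff v\wedge\alpha_j|\le L^{d-1}|\D v|$ by Hadamard's inequality.
\end{proof}

\section{Jacobians on thin strips}\label{S:strips}

In this section $d\ge2$ and points are written $x=(t,y)\in\R\times\R^{d-1}$. Fix $\Phi\in C_c^\infty((0,1)^d)$ such that $\phi=\partial_t^d\Phi$ has $L^1$ norm $1$, and extend $\phi$ to a $\Z^d$-periodic function. The letter $C$ denotes constants depending only on $d$ and $\phi$.

\subsection{Iterative construction of the strips}

Let $E_1=[0,1]$. To obtain $E_{n+1}$, cut each interval of $E_n$ into $n+1$ equal \emph{blocks}, cut each block into $n+1$ equal closed pieces, and keep the leftmost piece of each block. Then $E_n$ consists of $n!$ intervals of length
\[
r_n=(n!)^{-2}
\]
with endpoints in $r_n\Z$. The compact sets
\[
S_n=[0,1]\times E_n\times[0,1]^{d-2}\subset Q
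\]
decrease, $|S_n|=1/n!$, and $S_n$ is a union of cubes of the grid $r_n\Z^d$.

Let $\nu_n$ be the normalised Lebesgue measure on $E_n\times[0,1]^{d-2}$. For $N\ge n$, the normalised Lebesgue measures on $E_n$ and on $E_N$ both give mass $1/(n+1)!$ to each block of $E_n$. The blocks have length less than $r_n/n$, so every Lipschitz function $b$ on $\R^{d-1}$ satisfies
\begin{equation}\label{E:transfer}
\Bigl|\int b\,\diff\nu_n-\int b\,\diff\nu_N\Bigr|\le\frac{r_n}{n}\Lip(b)\qquad(N\ge n).
\end{equation}

Now define
\[
u_n(x)=n!\,\mathbf{1}_{S_n}(x)\,\phi(x/r_n),\qquad U_N=\sum_{n=1}^N\frac{u_n}{n},\qquad U_0=0.
\]
Since $\phi$ vanishes near the faces of the unit grid, $u_n$ is smooth. Moreover,
\begin{equation}\label{E:size}
\|u_n\|_1=1,\qquad |u_n|+r_n|\D u_n|\le C\,n!\,\mathbf{1}_{S_n}.
\end{equation}
Integrating by parts $d$ times in $t$, we see that on each cube $q$ of the grid $r_n\Z^d$,
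\begin{equation}\label{E:cancel}
\int_q u_nJ=0\quad\text{if $J$ is bounded on $q$ and a polynomial of degree $<d$ in $t$ for a.e.\ $y$.}
\end{equation}

\begin{lemma}\label{L:mass}
For all $N\ge 1$ we have $\int_{Q\setminus S_{N+1}}|U_N|\ge\log N-C$.
\end{lemma}

\begin{proof}
Let $n\le N$. On $G_n=S_n\setminus S_{n+1}$ we have $U_N=u_n/n+U_{n-1}$. By \eqref{E:size},
\[
\int_{G_n}|u_n|\ge1-C\,n!\,|S_{n+1}|\ge1-\frac Cn,
\qquad
\|U_{n-1}\|_\infty\le C\sum_{m=1}^{n-1}(m-1)!\le C\,\frac{n!}{n^2}.
\]
As $|G_n|\le1/n!$, it follows that $\int_{G_n}|U_N|\ge1/n-C/n^2$. Sum over the disjoint sets $G_1,\dots,G_N$.
\end{proof}

\subsection{Behaviour of Lipschitz maps along lines}

Let $\pi\colon\R^d\to\R^d$ have $1$-Lipschitz components. Its piecewise affine interpolation in the variable $t$ is
\[
P_n\pi\bigl((j+\theta)r_n,y\bigr)=(1-\theta)\,\pi(jr_n,y)+\theta\,\pi\bigl((j+1)r_n,y\bigr),\qquad j\in\Z,\ 0\le\theta\le1.
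\]
The components of $P_n\pi$ are $1$-Lipschitz in $t$ and in $y$ separately, hence $2$-Lipschitz. Also $|\pi-P_n\pi|\le Cr_n$. We measure the interpolation error on the line at height $y$ by
\begin{equation}\label{E:b}
b_n(y)=\frac1{r_n}\int_0^1|\pi(t,y)-P_n\pi(t,y)|\,\diff t,
\qquad\text{so that}\quad\Lip(b_n)\le\frac C{r_n}.
\end{equation}

\begin{lemma}\label{L:lines}
For every $y\in\R^{d-1}$ we have $\sum_n b_n(y)^2\le C$.
\end{lemma}

\begin{proof}
Consider $g=\pi(\cdot,y)$ and $g_n=P_n\pi(\cdot,y)$ on $[0,1]$, and put $h_n=g_{n+1}-g_n$. The derivative $g_n'$ is the orthogonal projection of $g'$ in $L^2([0,1];\R^d)$ onto the functions constant on the intervals of the grid $r_n\Z$. The grids are nested, so the $h_n'$ are pairwise orthogonal and
\[
\sum_n\|h_n'\|_2^2\le\|g'\|_2^2\le d.
\]
Since $h_n$ vanishes at the points of $r_n\Z$, we have $\|h_n\|_1\le r_n\|h_n'\|_1\le r_n\|h_n'\|_2$. In addition, $|g-g_{n+1}|\le Cr_{n+1}\le Cr_n/n$. Therefore $b_n(y)\le\|h_n'\|_2+C/n$.
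\end{proof}

\subsection{A Bessel inequality for Jacobians}

\begin{proposition}\label{P:bessel}
For every bounded Lipschitz $f\colon\R^d\to\R$ and Lipschitz $\pi\colon\R^d\to\R^d$,
\[
\sum_{n=1}^\infty\Bigl|\int u_nf\det\D\pi\Bigr|^2\le C\,s(f,\pi)^2.
\]
\end{proposition}

\begin{proof}
By homogeneity, assume that $|f|\le1$ and that $f,\pi^1,\dots,\pi^d$ are $1$-Lipschitz.

On a cube $q$ of the grid $r_n\Z^d$, the first column of $\D P_n\pi$ does not depend on $t$, and the other $d-1$ columns are affine in $t$. Hence \eqref{E:cancel} applies to $J=\det\D P_n\pi$. We may therefore subtract from $f$, on each $q$, its value at the centre of $q$. Since $|J|\le2^d$ and $\|u_n\|_1=1$, this gives
\[
\Bigl|\int u_nf\det\D P_n\pi\Bigr|\le Cr_n\le\frac Cn.
\]
By \eqref{E:size}, $|\D(u_nf)|\le C\,n!\,r_n^{-1}\mathbf{1}_{S_n}$. So Lemma~\ref{L:stokes} with $v=u_nf$ yields
\[
\Bigl|\int u_nf\,(\det\D\pi-\det\D P_n\pi)\Bigr|\le C\,\frac{n!}{r_n}\int_{S_n}|\pi-P_n\pi|=C\int b_n\,\diff\nu_n.
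\]
Add the two bounds and use \eqref{E:transfer} and \eqref{E:b} to replace $\nu_n$ by $\nu_N$. We obtain
\[
\Bigl|\int u_nf\det\D\pi\Bigr|\le\frac Cn+C\int b_n\,\diff\nu_N\qquad(n\le N).
\]
As $\nu_N$ is a probability measure, the Cauchy--Schwarz inequality and Lemma~\ref{L:lines} give
\[
\sum_{n=1}^N\Bigl|\int u_nf\det\D\pi\Bigr|^2\le C\sum_{n=1}^N\frac1{n^2}+C\int\sum_{n=1}^Nb_n^2\,\diff\nu_N\le C.
\]
Let $N\to\infty$.
\end{proof}

\section{The conjecture in all dimensions and codimensions}\label{S:all}

We begin with the counterexample in the top dimension.

\begin{theorem}\label{T:top}
For $d\ge2$, the formula
\begin{equation}\label{E:T}
T(f,\pi)=\sum_{n=1}^\infty\frac1n\int u_nf\det\D\pi
\end{equation}
defines a metric $d$-current in $\R^d$, supported in $Q$, such that
\begin{equation}\label{E:infinite}
\sup\{T(\rho,\Id):\rho\in C_c^\infty(\R^d),\ |\rho|\le1\}=\infty.
\end{equation}
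\end{theorem}

\begin{proof}
By Proposition~\ref{P:bessel} and the Cauchy--Schwarz inequality,
\begin{equation}\label{E:tail}
\sum_{n\ge N}\frac1n\Bigl|\int u_nf\det\D\pi\Bigr|\le\frac C{\sqrt N}\,s(f,\pi).
\end{equation}
So the series converges. Like each of its terms, $T$ is multilinear, local and supported in $Q$.

Let $(f_i,\pi_i)\to(f,\pi)$ as in the continuity axiom, with Lipschitz constants at most $L$. The convergence is then uniform on $Q$, and $s(f_i,\pi_i)$ is bounded. For fixed $n$, Lemma~\ref{L:stokes} gives
\[
\Bigl|\int u_nf_i\det\D\pi_i-\int u_nf\det\D\pi\Bigr|\le L^d\sup_Q|f_i-f|+dL^{d-1}\int|\D(u_nf)|\,|\pi_i-\pi|\to0.
\]
By \eqref{E:tail} the tails of the series are small uniformly in $i$. Hence $T(f_i,\pi_i)\to T(f,\pi)$.

If $\rho$ is supported in the open set $\R^d\setminus S_{N+1}$, then $T(\rho,\Id)=\int U_N\rho$. The supremum in \eqref{E:infinite} is therefore at least $\int_{Q\setminus S_{N+1}}|U_N|$, which is unbounded in $N$ by Lemma~\ref{L:mass}.
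\end{proof}

\begin{corollary}\label{C:negative}
If $d\ge2$ and $1\le k\le d$, there is a compactly supported metric $k$-current $R$ in $\R^d$ with $\|R\|_{\F_k(K)}=\infty$ for every compact $K$.
\end{corollary}

\begin{proof}
Let $m=\max\{k,2\}$, let $T$ be the $m$-current \eqref{E:T} in $\R^m$, and let $\iota\colon\R^m\to\R^d$ be the inclusion $\iota(x)=(x,0)$. Fix $\chi\in C_c^\infty(\R^d)$ equal to $1$ near $\iota([0,1]^m)$, and set
\[
R(f,\pi)=
\begin{cases}
T(f\circ\iota,\ \pi\circ\iota)&\text{if }k\ge2,\\
T(\chi\circ\iota,\ f\circ\iota,\ \pi\circ\iota)&\text{if }k=1.
\end{cases}
\]
Then $R$ inherits multilinearity and continuity from $T$. By \eqref{E:T} it is local and supported in $\iota([0,1]^m)$. For $k=1$, locality holds because $\det\D(f\circ\iota,\pi\circ\iota)=0$ a.e.\ when $\pi$ is constant near $\spt f$.

Given $\rho\in C_c^\infty(\R^m)$ with $|\rho|\le1$, define a $k$-form on $\R^d$ by
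\[
\alpha=
\begin{cases}
\rho(x_1,\dots,x_k)\,\diff x_1\wedge\dots\wedge\diff x_k&\text{if }k\ge2,\\[2pt]
\bigl(\int_0^{x_1}\rho(t,x_2)\,\diff t\bigr)\,\diff x_2&\text{if }k=1.
\end{cases}
\]
In the first case $\diff\alpha=0$, and in the second $\diff\alpha=\rho\,\diff x_1\wedge\diff x_2$. So $\chi\alpha$ and $\diff(\chi\alpha)$ are bounded on $\R^d$ by a constant independent of $\rho$. In both cases \eqref{E:comparison} and \eqref{E:T} give $R(\chi\alpha)=T(\rho,\Id)$. Now apply \eqref{E:infinite}.
\end{proof}

The two positive cases follow from one mollification argument. The use of a primitive when $k=1$ is as in \cite[Section~6]{T} and \cite{MM}.

\begin{theorem}\label{T:positive}
If $k=0$ or $k=d=1$, then every compactly supported metric $k$-current $T$ in $\R^d$ is a flat chain.
\end{theorem}

\begin{proof}
Choose a smooth $\chi\colon\R^d\to[0,1]$ equal to $1$ near $\spt T$ and supported in a ball $B(0,a)$. Let $K$ be the closed ball of radius $a+1$ about $0$. For $0<\varepsilon<1$, let $\eta_\varepsilon$ be a standard mollifier supported in $B(0,\varepsilon)$. The current $T_\varepsilon(\omega)=T(\eta_\varepsilon*\omega)$ is smooth and supported in $K$, hence normal. It suffices to show that $\|T-T_\varepsilon\|_{\F_k(K)}\to0$ as $\varepsilon\to 0$.

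Let $\omega$ be a test $k$-form with $|\omega|,|\diff\omega|\le1$ on $K$. If $k=0$, put $g=\omega$. If $k=d=1$, choose $g$ with $\diff g=\omega$. In either case $g$ is $1$-Lipschitz on $K$, so the function $h=\chi\,(g-\eta_\varepsilon*g)$ satisfies
\begin{equation}\label{E:h}
\spt h\subset K,\qquad\|h\|_\infty\le\varepsilon,\qquad\Lip(h)\le2+\Lip(\chi).
\end{equation}
Near $\spt T$, the form $\omega-\eta_\varepsilon*\omega$ equals $h$ if $k=0$ and $\chi\,\diff h$ if $k=1$. By \eqref{E:comparison}, $(T-T_\varepsilon)(\omega)$ equals $T(h)$ or $T(\chi,h)$, respectively. By \eqref{E:h} and joint continuity, these numbers tend to $0$ along any sequence $(\varepsilon_i,\omega_i)$ of such pairs with $\varepsilon_i\to0$. The convergence is therefore uniform in $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Combine Corollary~\ref{C:negative} and Theorem~\ref{T:positive}.
\end{proof}

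\section{Non-regularity of the prescribed Jacobian equation}\label{S:jac}

\begin{proof}[Proof of Theorem~\ref{T:jac}]
Functions $f,\pi^j$ on $Q$ extend to $\R^d$ without changing $s(f,\pi)$. So \eqref{E:tail} provides a constant $C_0$ with
\[
\Bigl|\int_Q U_Nf\det\D\pi\Bigr|\le C_0\,s(f,\pi)\quad\text{for all }N,
\]
while $\|U_N\|_1\to\infty$ by Lemma~\ref{L:mass}. Taking $v_N=U_N/\|U_N\|_1$ proves (i). The displayed bound also shows that $A_M$ is contained in the weak$^*$ closed set
\[
H_M=\Bigl\{\rho\in L^\infty(Q):\Bigl|\int_Q U_N\rho\Bigr|\le C_0M\text{ for all }N\Bigr\}.
\]

For (ii), let $\|\sigma\|_\infty\le1$ and let $V$ be a weak$^*$ neighbourhood of $\sigma$. Since $|S_n|\to0$, we can fix $n$ such that $V$ contains every element of the unit ball that agrees with $\sigma$ outside $S_n$. Let $\rho_N=\sign U_N$ on $S_n$ and $\rho_N=\sigma$ elsewhere. For $N\ge n$ we have $U_N=U_{n-1}$ outside $S_n$, and so
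\[
\int_Q U_N\rho_N\ge\|U_N\|_1-2\|U_{n-1}\|_1\to\infty\qquad(N\to\infty).
\]
Thus $\rho_N\in V\setminus H_M$ for large $N$, which proves (ii).

For (iii), the uniform boundedness principle gives $\rho_0\in C(Q)$ with $|\rho_0|\le1$ and $\sup_N|\int_Q U_N\rho_0|=\infty$. Since $\int_Q U_N=0$ by \eqref{E:cancel}, the function $1+\varepsilon\rho_0$ lies in no $H_M$.
\end{proof}

\end{document}
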